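\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Uniqueness of the Dynamical Transition in the
Landau-Khalatnikov Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Landau-Khalatnikov capacitor has two stable hysteresis loops under
a weak periodic drive and one under a strong drive. We prove that the
two regimes are separated by a single analytic curve, which is crossed
at most once when the amplitude, the frequency or the temperature is
varied. This holds for every half-wave antisymmetric voltage with one
maximum per period, and it can fail with three maxima. For a sinusoidal
voltage it settles a question of Berkolaiko and Grinfeld. We also prove
that the coercive DC offset increases strictly with the frequency and,
for log-concave pulses, decreases strictly with the amplitude.
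\end{abstract}

\maketitle

\section{Introduction}

A ferroelectric capacitor keeps the sign of its polarization under a
weak alternating voltage and forgets it under a strong one. For a memory
cell one would like a single threshold between these behaviors. One
would also like to know that a drive which is safe stays safe when it
is made weaker or faster.

Sivasubramanian and Widom\cite{SW} represented the Landau-Khalatnikov
equation by a circuit and computed such a threshold, $z=B(\eta)$,
numerically for a sinusoidal voltage. The same transition appears in
mean field magnets\cite{TO,FTR}, where critical periods are also located
numerically\cite{RO,SR}. The rigorous facts are as follows:
(i) There are at most three periodic solutions\cite{Pliss}.
(ii) There are three at small amplitude and one at large
amplitude\cite{BG}.
(iii) Where the symmetric loop gains stability, three solutions merge
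in a pitchfork\cite{BG}.

These facts allow the symmetry to be restored and broken again many
times. Berkolaiko and Grinfeld\cite{BG} explicitly left open whether the
symmetric loop bifurcates exactly once as a sinusoidal drive grows. We
know of no later proof, nor of a proof that the critical frequency is
unique. Our goal is to prove both statements for all waveforms with one
peak per period, and to extend them to a circuit with a DC offset. The
main device is a change of clock, after which the shape of the waveform
becomes a concavity property of the critical loop.

In Sec.~II we define the circuit and the waveforms. In Sec.~III the
known structure of the periodic solutions is reviewed. Sec.~IV contains
the inequalities for the critical loop. In Sec.~V we prove that the
transition is unique, and in Sec.~VI we show that this fails for a
waveform with three peaks. Sec.~VII treats the DC offset. The concluding
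Sec.~VIII gives the experimental consequences.

\section{The Driven Circuit}

The polarization branch of the circuit\cite{SW} is a resistor in series
with a non-linear capacitor,
\begin{equation}
R\frac{d{\cal Q}}{dt}+\frac{\cal Q}{2C}
\left(\frac{{\cal Q}^2}{{\cal Q}_s^2}-1\right)=V_{ext}+V_0f(\omega t).
\end{equation}
Put $\theta=\omega t$, $y={\cal Q}/{\cal Q}_s$ and
\begin{equation}
\Omega=2RC\omega,\quad A=\frac{2CV_0}{{\cal Q}_s},\quad
h=\frac{2CV_{ext}}{{\cal Q}_s}.
\end{equation}
With a dot for $d/d\theta$, the equation of motion is
\begin{equation}
\Omega\dot y+g(y)=h+Af(\theta),\qquad g(y)=y^3-y.
\label{ode}
\end{equation}
The variables of Ref.~\cite{SW} are $\eta=1/\Omega$ and $z=A/\Omega$.
The static coercive voltage is $a_0=2/(3\sqrt3)$. We write $\av{\cdot}$
for the average over a period $2\pi$, and $\|u\|=\av{u^2}^{1/2}$.

A function is {\em antiperiodic} if it changes sign under
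$\theta\to\theta+\pi$. We call $f$ {\em single-peaked} if it is bounded,
nonzero, antiperiodic and nonincreasing on $(0,\pi)$. Jumps and flat
parts are allowed. Functions with jumps are taken right-continuous, and
$df$ denotes the Stieltjes measure. We call a single-peaked $f$
{\em log-concave} if $\ln f$ is concave inside the arc where $f>0$.
After a shift of phase, sinusoidal, triangular, trapezoidal and square
waves are all log-concave, as are alternating rectangular pulses.

\section{Periodic Solutions}

The material of this section is essentially
known\cite{Pliss,BG,DNO,KS}; we include short proofs. Here $f$ need only
be nonzero, antiperiodic and of bounded variation.

Let ${\cal G}(x;h)$ be the value at $\theta=2\pi$ of the solution with
$y(0)=x$. It is analytic in $x$ and in the parameters. Also
${\cal G}_h>0$, and ${\cal G}\to\pm\infty$ as $h\to\pm\infty$. Each $x$
therefore starts a periodic solution, or {\em loop}, for exactly one
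offset $h=\hat h(x)$. The function $\hat h$ is analytic and tends to
$\pm\infty$ with $x$. On a loop
\begin{equation}
{\cal G}_x=e^{-2\pi\av\Gamma/\Omega},\qquad \Gamma=3y^2-1,
\end{equation}
so $\hat h'=(1-{\cal G}_x)/{\cal G}_h$ has the sign of $\av\Gamma$.
We call a loop {\em neutral} if $\av\Gamma=0$.

Differentiating Eq.~(\ref{ode}) three times in $x$ gives the standard
Schwarzian identity
\begin{equation}
({\cal G}_x^{-1/2})_{xx}=\frac{3}{\Omega}\,{\cal G}_x^{-1/2}
\int_0^{2\pi}(\partial_xy)^2d\theta>0 .
\end{equation}
By Rolle's theorem ${\cal G}$ has at most three fixed points, counted
with multiplicity. So $\hat h$ takes each value at most three times,
counted with multiplicity.

Consider two loops with $x_1>x_2$ and offsets $h_1,h_2$. Their
difference $w$ obeys
\begin{equation}
\Omega\dot w+\tfrac12(\Gamma_1+\Gamma_2-w^2)w=h_1-h_2 .
\end{equation}
An integrating factor shows that $w$ vanishes at most once. Being
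periodic, it is positive. Dividing by $w$ and averaging,
\begin{equation}
2(h_1-h_2)\av{1/w}=\av{\Gamma_1}+\av{\Gamma_2}-\av{w^2}.
\end{equation}
Thus $\hat h$ is strictly decreasing on the set
${\cal N}=\{\hat h'\le0\}$. Since $\hat h$ would increase across a gap
of ${\cal N}$, this set is empty or a compact interval.

The reflection
\begin{equation}
\tilde y(\theta)=-y(\theta+\pi)
\label{refl}
\end{equation}
reverses the order of the loops and the sign of $h$, and it preserves
${\cal N}$. It fixes exactly one loop, the {\em symmetric loop} $y_0$,
which has $h=0$. Its initial value $x_0$ solves $x+y(\pi;x)=0$. The left
side has $x$-derivative greater than one, so $y_0$ depends analytically
on $(A,\Omega)$. Define
\begin{equation}
\lambda(A,\Omega)=\av{3y_0^2-1}.
\end{equation}

If ${\cal N}$ has more than one point, then $x_0$ is interior to it and
$\hat h$ has two further zeros. All three zeros are then simple, so
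$\lambda<0$. Consequently
\begin{equation}
\lambda\ge0\ \Longrightarrow\ \text{one loop for every }h .
\end{equation}
If $\lambda<0$, then ${\cal N}=[x_-,x_+]$ and
$\hat h(x_\pm)=\mp h_c$ for some $h_c>0$. Hence
\begin{equation}
\lambda<0\ \Longrightarrow\
\begin{cases}
\text{three loops},&|h|<h_c,\\
\text{two loops},&|h|=h_c,\\
\text{one loop},&|h|>h_c .
\end{cases}
\label{three}
\end{equation}
Since ${\cal G}$ increases with $x$ and ${\cal G}-x$ has the sign of
$h-\hat h(x)$, a single loop attracts every solution. Of three loops,
the outer two are stable. We call $h_c$ the {\em coercive offset}. The
extrema of $\hat h$ have even order at most three, so they are
nondegenerate. Thus $x_\pm$ and $h_c$ are analytic where $\lambda<0$.

Finally,
\begin{equation}
\lambda(0,\Omega)=-1,\qquad \lim_{A\to\infty}\lambda(A,\Omega)=\infty .
\label{ends}
\end{equation}
Indeed, on an interval where $f\ge\delta>0$, a solution spends a time
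$O(1/A)$ in any fixed bounded range of $y$.

\section{The Critical Hysteresis Curve}

Let $f$ be single-peaked and $A>0$. For any neutral loop the functions
\begin{equation}
\psi=\exp\left(\frac1\Omega\int_0^\theta\Gamma\,d\theta\right),
\qquad W=\psi\dot y
\end{equation}
are periodic, and Eq.~(\ref{ode}) gives
\begin{equation}
\Omega\,dW=A\psi\,df .
\label{dW}
\end{equation}
So $W$ is nonincreasing on $[0,\pi)$ and nondecreasing on $[\pi,2\pi)$.
The sets $\{W>0\}$ and $\{W<0\}$ are therefore arcs. A neutral loop
rises once and falls once per period, and it can rest only at its
extreme values.

For the rest of this section $y=y_0$ and $\lambda=0$. Then $\psi$ has
period $\pi$ and $W$ is antiperiodic. The loop is positive on an interval
$J=(\theta_1,\theta_1+\pi)$, with $W_1=W(\theta_1)>0$. We may take
$|\theta_1|<\pi$, since $\theta_1=\pi$ would make $W$ positive
throughout $J$.

The new clock is the antiperiodic function $K$ with
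\begin{equation}
\dot K=6y/\psi .
\label{K}
\end{equation}
On $J$ it increases from $-K_0$ to $K_0$, vanishing at one time
$\theta_0$. We regard functions on $J$ as functions of $K$, and use
subscripts $\pm$ for their values at $\pm K$, where $0<K<K_0$. Then
\begin{equation}
\frac{d(3y^2)}{dK}=W,\qquad \int_{-K_0}^{K_0}W\,dK=0 .
\label{slope}
\end{equation}

\subsection{Comparison of opposite times}

We first show that
\begin{equation}
W_+\le W_-\quad\text{and}\quad 0\le\theta_0\le\pi .
\label{pair}
\end{equation}
Suppose $\theta_1\ge0$. Then $W$ is nonincreasing on $[\theta_1,\pi)$,
and $W\le-W_1$ on $[\pi,\theta_1+\pi)$. So on $J$ we have $W\le W_1$,
and $\max(W,-W_1)$ is nonincreasing. If $W\le-W_1$ at a negative value
of $K$, this would persist over more than half of $(-K_0,K_0)$. The
integral in Eq.~(\ref{slope}) would then be negative. Hence $W_->-W_1$,
which gives both claims.

If $\theta_1<0$, then $W\ge W_1$ on $[\theta_1,0)$. On $J$ we now have
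$W\ge-W_1$, and $\min(W,W_1)$ is nonincreasing. The same argument gives
$W_+<W_1$, and both claims follow again.

Next, the product $y_+y_-$ is nonincreasing in $K$, because
\begin{equation}
3\frac{d}{dK}(y_+^2y_-^2)=W_+y_-^2-W_-y_+^2\le0 .
\end{equation}
The sign is clear if $W_+\le0\le W_-$. If $0<W_+\le W_-$, both points
are on the rising side and $y_-\le y_+$. If $W_+\le W_-<0$, both are on
the falling side and $y_-\ge y_+$.

Now put $\Delta=1/\psi_--1/\psi_+$. It vanishes at $K=0$ and at $K=K_0$,
and
\begin{equation}
\frac{d\Delta}{dK}=\frac{y_++y_-}{6\Omega}
\left(3-\frac1{y_+y_-}\right).
\end{equation}
The last factor is nonincreasing and tends to $-\infty$ at $K_0$. It
must therefore be positive at $K=0$, and $\Delta$ first rises and then
falls. We conclude that
\begin{equation}
\Gamma(\theta_0)>0,\qquad \psi_+>\psi_- .
\label{key}
\end{equation}

\subsection{Two positive averages}

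Let $p=K\psi$ and define
\begin{equation}
X=-\av{p\dot y},\qquad \Theta=\av{py}/\Omega .
\label{XT}
\end{equation}
By Eqs.~(\ref{K}) and (\ref{key}),
\begin{equation}
\Theta=\frac1{6\pi\Omega}\int_0^{K_0}K(\psi_+^2-\psi_-^2)\,dK>0 .
\label{Tpos}
\end{equation}
To find the sign of $X$, consider $Y=KW-\Gamma$. It has period $\pi$,
it is continuous at $\theta_0$, and $dY=K\,dW$ by Eq.~(\ref{slope}). On
$(0,\pi)$ we have $dW\le0$, while $K$ has the sign of $\theta-\theta_0$
by Eq.~(\ref{pair}). So $Y$ is largest at $\theta_0$, where it equals
$-\Gamma(\theta_0)$. Since $\av\Gamma=0$,
\begin{equation}
X=-\av Y\ge\Gamma(\theta_0)>0 .
\label{Xpos}
\end{equation}

\subsection{The height of the loop}

The height $M=\max y$ obeys
\begin{equation}
1/\sqrt3<M\le2/\sqrt3,\quad\text{so that}\quad |g(y)|\le a_0 .
\label{M}
\end{equation}
The lower bound follows from $\av{y^2}=1/3$. For the upper bound, let
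$\rho_1(c)$ and $\rho_2(c)$ be the values of $1/|W|$ at the two times in
$J$ when $y=c$. We have $\int_J(\Gamma/\psi)\,d\theta=0$, and a rest at
$y=M$ contributes positively to this integral. Hence
\begin{equation}
\int_0^Mg'(c)(\rho_1+\rho_2)\,dc\le0 .
\label{rho}
\end{equation}
By the description of $W$ above, one of the two functions, say $\rho_1$,
is nondecreasing and at least $1/W_1$. The other is nonincreasing and at
most $1/W_1$ on an initial interval, possibly empty, and nondecreasing
after it.

Suppose $M>2/\sqrt3$, so that $g(M)>a_0$. Write
$\int g'\rho_i\,dc=\int_0^\infty d\tau\int_{\{\rho_i>\tau\}}g'\,dc$.
A final segment $(c,M)$ contributes $g(M)-g(c)\ge0$ to the inner
integral. For $\tau<1/W_1$, the set $\{\rho_1>\tau\}$ is all of $(0,M)$.
Only for such $\tau$ can $\{\rho_2>\tau\}$ also contain a separate
initial segment $(0,c)$, which contributes $g(c)\ge-a_0$. The left side
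of Eq.~(\ref{rho}) is then at least $(g(M)-a_0)/W_1>0$, a contradiction.

\section{The Bifurcation Curve}

We can now state and prove the main result.

\begin{theorem}
Let $f$ be single-peaked and $h=0$. There is an analytic function
$A_c(\Omega)$ such that Eq.~(\ref{ode}) has exactly three loops for
$0\le A<A_c$ and exactly one for $A\ge A_c$. At every frequency
\begin{equation}
0<\frac{d\ln A_c}{d\ln\Omega}<\frac32 .
\label{elas}
\end{equation}
Moreover $A_c\sup f>a_0$ and, with $F$ the antiperiodic primitive
of $f$,
\begin{gather}
\int_0^{2\pi}\max(A_cf-a_0,0)\,d\theta\le\frac{4\Omega}{\sqrt3},
\label{low}\\
\left|A_c\|F\|-\frac{\Omega}{\sqrt3}\right|\le a_0 .
\label{high}
\end{gather}
\end{theorem}

Consider a point where $\lambda=0$. A variation of the parameters
changes $y=y_0$ by an antiperiodic function $u$ with
\begin{equation}
\Omega\dot u+\Gamma u=f\,\delta A-\dot y\,\delta\Omega .
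\end{equation}
Multiply by $p$, average, and use
\begin{equation}
\Omega\dot p=\Gamma p+6\Omega y .
\label{p}
\end{equation}
Since $\delta\lambda=\av{6yu}$, the result is
\begin{equation}
\Omega\,\delta\lambda=-\av{pf}\,\delta A-X\,\delta\Omega .
\end{equation}
Multiplying Eq.~(\ref{p}) by $y$ and averaging gives
\begin{equation}
\av{py\Gamma}/\Omega=X-2 .
\label{X2}
\end{equation}
Also $Af=\Omega\dot y+\frac13y\Gamma-\frac23y$. Therefore
\begin{equation}
A\frac{\partial\lambda}{\partial A}=\frac23(X+1+\Theta),\qquad
\Omega\frac{\partial\lambda}{\partial\Omega}=-X .
\label{der}
\end{equation}
These two identities do not use the shape of $f$.

For single-peaked $f$, Eqs.~(\ref{Tpos}) and (\ref{Xpos}) show that
$\partial\lambda/\partial A>0$ at every zero of $\lambda$. By
Eq.~(\ref{ends}) there is exactly one zero $A_c(\Omega)$. It is analytic
by the implicit function theorem, and
\begin{equation}
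\frac{d\ln A_c}{d\ln\Omega}=\frac{3X}{2(X+1+\Theta)} ,
\end{equation}
which proves Eq.~(\ref{elas}).

The bounds follow from Eq.~(\ref{M}). The loop rises through
$y=-1/\sqrt3$, and there $A_cf=\Omega\dot y+a_0>a_0$. At all times
$A_cf-a_0\le\Omega\dot y$, and the total rise is $2M$; this gives
Eq.~(\ref{low}). Finally $A_cF-\Omega y$ has mean zero and derivative
$g(y)$. Wirtinger's inequality gives $\|A_cF-\Omega y\|\le a_0$, and
$\|y\|=1/\sqrt3$ gives Eq.~(\ref{high}). This completes the proof.

\subsection{Frequency and temperature}

By Eqs.~(\ref{elas})--(\ref{high}), $A_c$ increases from $a_0/\sup f$ to
infinity. Every amplitude with $A\sup f>a_0$ thus has exactly one
critical frequency, and the symmetry is broken precisely above it.

For $f=\cos\theta$, the curve of Ref.~\cite{SW} is
$B(\eta)=\eta A_c(1/\eta)$. The ratio $B(\eta)/\eta$ decreases strictly
to $a_0$, and
\begin{equation}
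|B(\eta)-\sqrt{2/3}|\le\sqrt2\,a_0\eta .
\end{equation}
In particular $0.76<B(0.1)<0.88$, inside the bracket $0.7<B(0.1)<1.0$
exhibited there.

Temperature enters Landau theory through $g=y^3-\alpha y$, with
$\alpha\propto T_c-T$. Rescaling $y$ shows that the threshold becomes
$\alpha^{3/2}A_c(\Omega/\alpha)$. By Theorem~1 this increases strictly
with $\alpha$, from zero to infinity. Each nonzero drive therefore has
exactly one critical value of $\alpha$.

\subsection{Other energy functions}

The question in Ref.~\cite{BG} was also asked for the Suzuki-Kubo
equation, in the form $g=y-\tanh\beta y$. For a sinusoidal drive, an
argument of Sturm type covers this case too. It also covers Landau
energies with positive higher order terms.

\begin{theorem}
Let $f=\cos\theta$ and $h=0$. Let $g$ be any odd $C^2$ function with
$g''(y)>0$ for $y>0$. Then $\lambda=\av{g'(y_0)}$ obeys
$\partial\lambda/\partial A>0$ for all $A>0$. Hence the symmetric loop
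changes stability at most once.
\end{theorem}

The loop $y=y_0$ is obtained from $x+y(\pi;x)=0$ as before. The operator
$\Omega\,d/d\theta+g'(y)$ maps the antiperiodic functions
$u=\partial y/\partial A$ and $\dot y$ to $\cos\theta$ and
$-A\sin\theta$. Suppose that a nontrivial combination $U$ of the two had
a double zero at $\theta_*$. Its image would be a nonzero sinusoid
vanishing at $\theta_*$, hence of one sign on $(\theta_*,\theta_*+\pi)$.
An integrating factor would give $U(\theta_*+\pi)\ne0$, contrary to
antiperiodicity. So the Wronskian of $u$ and $\dot y$ never vanishes.

The zeros of $\dot y$ are therefore simple, and at each of them
$\Omega\ddot y=-A\sin\theta$. All maxima lie in $(0,\pi)$ and all minima
in $(\pi,2\pi)$, so there is one of each. On the rising half period, the
ratio $v=u/\dot y$ is a strictly monotone function of the level $y=c$.
Thus
\begin{equation}
\frac{\partial\lambda}{\partial A}
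=\frac1\pi\int_0^{\max y}g''(c)\,[v(c)-v(-c)]\,dc\ne0 .
\end{equation}
The sign is positive because $\lambda>g'(0)=\lambda|_{A=0}$ for all
$A>0$.

\section{Re-entrant Broken Symmetry}

An antiperiodic waveform with finitely many maxima has an odd number of
them per period. Uniqueness already fails for the next possible number
after one.

\begin{theorem}
There is an antiperiodic step waveform with three maxima per period for
which, at $h=0$ and $\Omega=\pi/8$, the circuit passes between three
loops and one loop at least three times as $A$ increases. At $A=1$ it
does so at least twice as $\Omega$ increases.
\end{theorem}

We choose the loop first and read off the drive. Let $y$ be antiperiodic,
with the values $0,\gamma,-\gamma,0$ on the four quarters of $(0,\pi)$,
where $\gamma=\sqrt{2/3}$. Then $\av\Gamma=0$, and $\Gamma=1$ wherever
$y\ne0$. Define $\Theta$ by Eq.~(\ref{XT}) and $X$ by Eq.~(\ref{X2}).
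Neither expression involves $\dot y$. With $b=\pi/(4\Omega)$,
\begin{align}
\Theta&=\frac{6}{\pi\Omega}\int_0^\pi\! d\theta\int_0^\theta\! d\theta'\,
y(\theta)y(\theta')\sinh\frac{\theta-\theta'}{\Omega}\nonumber\\
&=\frac{4\sinh b-\sinh2b}{b}-2,\\
X&=\Theta+2=\frac{2\sinh b}{b}\,(2-\cosh b).
\end{align}
For $b=2$, both $X$ and $X+1+\Theta=2X-1$ are negative.

Now replace the three jumps in $(0,\pi)$ by pieces of solutions of
$\Omega\dot y+g(y)=N$, $-N$ and $N$, respectively. Each piece lasts a
time $O(1/N)$. Adjust the flat parts by $O(1/N)$, so that the half
period is still $\pi$ and $\av{y^2}=1/3$. On this half period the drive
$f=\Omega\dot y+g(y)$ takes the successive values
\begin{equation}
0,\ \ N,\ \ -\gamma/3,\ \ -N,\ \ \gamma/3,\ \ N,\ \ 0 .
\end{equation}
Its antiperiodic extension has three maxima per period, and $y$ is its
symmetric loop at $A=1$.

By bounded convergence, $X$ and $X+1+\Theta$ remain negative for large
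$N$. Eq.~(\ref{der}) then gives $\partial\lambda/\partial A<0$ and
$\partial\lambda/\partial\Omega>0$ at a zero of $\lambda$. The claim
about $A$ follows from Eq.~(\ref{ends}). As $\Omega\to\infty$, the
symmetric loop stays bounded and has slope $O(1/\Omega)$. Being
antiperiodic, it tends to zero, so $\lambda\to-1$. This gives the claim
about $\Omega$.

\section{DC Voltage Offsets}

Ref.~\cite{SW} proposed measuring the coercive voltage with a DC offset.
The offset at which one of the two stable loops disappears is $h_c$.

\begin{theorem}
Let $f$ be single-peaked and $0<A<A_c(\Omega)$. Then
$\partial h_c/\partial\Omega>0$. If $f$ is log-concave, then also
$\partial h_c/\partial A<0$.
\end{theorem}

Let $y$ be the neutral loop starting at $x_+$, so that $h=-h_c$. Vary
Eq.~(\ref{ode}), multiply by $\psi$ and average. This gives
\begin{equation}
\av\psi\,\delta h_c=\av{\psi f}\,\delta A-\av W\,\delta\Omega .
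\label{dh}
\end{equation}
We must show that $\av W$ and $\av{\psi f}$ are negative.

\subsection{The clock for an asymmetric loop}

The reflected loop of Eq.~(\ref{refl}) starts at $x_-$, so $\tilde y<y$.
Put $\tilde\psi(\theta)=\psi(\theta+\pi)$ and
$\tilde W(\theta)=-W(\theta+\pi)$. These also obey Eq.~(\ref{dW}). We
split $y$ into odd and even harmonics, as in Ref.~\cite{SR}, and split
$\ln\psi$ in the same way:
\begin{equation}
y=s+m,\quad \tilde y=s-m,\quad
\psi=\Psi e^\kappa,\quad\tilde\psi=\Psi e^{-\kappa}.
\end{equation}
Here $s$ and $\kappa$ are antiperiodic, while $m$ and $\Psi$ are positive
with period $\pi$. They obey
\begin{align}
\Omega\dot m&=h+m-m^3-3s^2m,\label{m}\\
\Omega\dot\Psi&=(3s^2+3m^2-1)\Psi,\qquad \Omega\dot\kappa=6sm .
\label{kap}
\end{align}

At a zero of $s$, the loop takes one value at two times a distance $\pi$
apart. This cannot be an extreme value. If it were, $y$ and hence $f$
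would be constant for a half period. On the other half period $y$ would
solve an autonomous equation with equal end values. Then $y$ would be
constant throughout, which is impossible.

Since $y$ rises and falls once, $s$ is therefore positive on an interval
$J=(\theta_1,\theta_1+\pi)$, and both $W_1=W(\theta_1)$ and
$\tilde W_1=\tilde W(\theta_1)$ are positive. As before we may take
$|\theta_1|<\pi$. On $J$ the function $\kappa$ increases from $-\kappa_0$
to $\kappa_0$, vanishing at one time $\theta_0$. We use it as the clock.

Let $H=-\Psi\dot m$, a continuous function of period $\pi$.
Differentiating Eq.~(\ref{m}) gives
\begin{equation}
H_\kappa=\Psi\dot s=\tfrac12(e^{-\kappa}W+e^\kappa\tilde W),
\qquad\int_{-\kappa_0}^{\kappa_0}H_\kappa\,d\kappa=0 .
\label{Hk}
\end{equation}

We first locate $\theta_0$. Put
$\mu(\kappa)=\frac12(e^{-\kappa}W_1+e^\kappa\tilde W_1)>0$. Suppose
$\theta_1>0$. By the monotonicity of $W$ and $\tilde W$, we have
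$H_\kappa\le\mu(\kappa)$ on $J$ before $\theta=\pi$, and
$H_\kappa\le-\mu(-\kappa)$ after it. So Eq.~(\ref{Hk}) gives
\begin{equation}
0\le\int_{-\kappa(\pi)}^{\kappa(\pi)}\mu\,d\kappa ,
\end{equation}
that is, $\theta_0\le\pi$. If $\theta_0=\pi$, both bounds are equalities,
and $H_\kappa$ jumps from $\mu(0)$ to $-\mu(0)$.

If $\theta_1<0$, both bounds are reversed, with $\theta=0$ in place of
$\theta=\pi$. They give $\theta_0\ge0$, with the same jump in the case of
equality. If $\theta_1=0$, then $J=(0,\pi)$. The jumps of $H_\kappa$ are
positive multiples of those of $f$. In all cases, therefore,
\begin{equation}
\begin{gathered}
0<\theta_0<\pi,\quad\text{or}\\
\theta_0\in\{0,\pi\}\text{ and $f$ jumps down at }\theta_0 .
\end{gathered}
\label{loc}
\end{equation}

\subsection{Dependence on frequency}

Write Eq.~(\ref{m}) as $\Omega\dot m=3m[r(m)^2-s^2]$. Every value of $m$
is taken at some time with $\dot m\ge0$, so $r$ can be taken real and
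nonnegative on the range of $m$. Then $(s-r)\dot m\le0$ on $J$. The
inequality is strict somewhere, since a constant $m$ would force a
constant $s^2$.

By Eqs.~(\ref{m}) and (\ref{kap}), the function $q=\Psi m$ obeys
$\Omega\dot q=\Psi(2m^3+h)$. Since $q$ is periodic, the root $m_*$ of
$2m^3+h$ lies in the range of $m$. Put $\sigma(m)=\int_{m_*}^mr$. Then
$\sigma(m)\dot q\ge0$, and
\begin{equation}
\int_Jqs\dot m\,d\theta<\int_Jqr\dot m\,d\theta
=-\int_J\sigma(m)\dot q\,d\theta\le0 .
\end{equation}
In the $\kappa$ clock this says
\begin{equation}
\int_{-\kappa_0}^{\kappa_0}H\,d\kappa>0 .
\label{Hpos}
\end{equation}

Next consider the function of period $\pi$
\begin{equation}
Z=\tfrac12(W-\tilde W)=H_\kappa\sinh\kappa-H\cosh\kappa .
\end{equation}
It is continuous at $\theta_0$, and Eq.~(\ref{dW}) gives
\begin{equation}
\Omega\,dZ=A\chi\,df,\qquad\chi=\Psi\sinh\kappa .
\label{dZ}
\end{equation}
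On $(0,\pi)$ we have $df\le0$, and $\chi$ has the sign of
$\theta-\theta_0$ by Eq.~(\ref{loc}). So $Z\le Z(\theta_0)=-H_0$, where
$H_0$ is the value of $H$ at $\kappa=0$.

For $0<\kappa<\kappa_0$ define
\begin{equation}
D(\kappa)=\frac{H(\kappa)+H(-\kappa)-2H_0\cosh\kappa}{\sinh\kappa}.
\end{equation}
Its limit at $\kappa=0$ is the jump of $H_\kappa$ there, which is not
positive by Eq.~(\ref{loc}). Its derivative is
\begin{equation}
D_\kappa=\frac{Z(\kappa)+Z(-\kappa)+2H_0}{\sinh^2\kappa}\le0 .
\end{equation}
Hence $D\le0$, and the integral in Eq.~(\ref{Hpos}) is at most
$2H_0\sinh\kappa_0$. It follows that $H_0>0$ and
\begin{equation}
\av W=\av Z\le-H_0<0 .
\end{equation}
By Eq.~(\ref{dh}), $\partial h_c/\partial\Omega>0$.

\subsection{Dependence on amplitude}

Let $f$ be log-concave and put $\varphi=\max(f,0)$. Antiperiodicity and
Eq.~(\ref{dZ}) give
\begin{equation}
\av{\psi f}=2\av{\chi\varphi},\qquad \oint\chi\,d\varphi=0 .
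\end{equation}
Let $I$ be the interior of the arc where $f>0$. Its length is at most
$\pi$, and its closure contains $0$. By Eq.~(\ref{loc}) it meets the
interval $(\theta_0-\pi,\theta_0)$, on which $\chi<0$. If $I$ lies inside
that interval, then $\av{\chi\varphi}<0$ at once.

Otherwise $I$ contains exactly one of its endpoints, say $\theta_*$. As
$f$ is continuous on $I$, Eq.~(\ref{loc}) gives $0<\theta_0<\pi$. Let $k$
be the right derivative of $\ln f$ at $\theta_*$. Consider the nonzero
measure $d\nu=d\varphi-k\varphi\,d\theta$ on the closure of $I$. By
log-concavity it is nonnegative to the left of $\theta_*$ and nonpositive
to the right. It has no atom at $\theta_*$, and
\begin{equation}
\int\chi\,d\nu=-2\pi k\av{\chi\varphi}.
\end{equation}
If $\theta_*=\theta_0$, the left side is negative and $k\le0$. If
$\theta_*=\theta_0-\pi$, the left side is positive and $k\ge0$. In both
cases $\av{\chi\varphi}<0$. By Eq.~(\ref{dh}),
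$\partial h_c/\partial A<0$, which completes the proof.

The offset $h_c=-\min_{x\ge x_0}\hat h(x)$ is continuous in $A$. It
equals $a_0$ at $A=0$ and zero at $A=A_c$. For a log-concave waveform,
each offset $|h|<a_0$ therefore has exactly one amplitude at which
bistability is lost. This amplitude increases strictly with $\Omega$ and
decreases strictly with $|h|$.

\section{Conclusions}

For every single-peaked drive, the Landau-Khalatnikov circuit has a
single dynamical phase boundary. For log-concave drives, which include
the usual laboratory waveforms, the whole phase diagram is monotone. A
circuit with two stable loops keeps them if the amplitude is lowered,
the frequency is raised or the DC offset is reduced. We have not
determined whether log-concavity is needed for the amplitude statement
at nonzero offset. Sec.~VI shows that some restriction on the waveform is
needed even at zero offset.

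The results also provide tests of the model that require no fitted
parameters. Under a single-peaked drive, a logarithmic plot of threshold
voltage against frequency must have a slope between $0$ and $3/2$, and
the coercive offset must rise with frequency. A second transition in an
amplitude or frequency sweep would rule out the single-domain quartic
model.

\end{document}
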